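\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,natbib,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof of the Functional Large and Moderate Deviation Principles for Infinitely Divisible Processes Driven by Null-Recurrent Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let infinitely many weighted particles move independently according to a null-recurrent Markov kernel, and let $X_n$ be a weighted functional of their positions at time $n$. In equilibrium $(X_n)$ is a stationary infinitely divisible process with long memory. Ghosh (2010) obtained functional large and moderate deviation principles for its partial sums. We give a short proof of both by computing cumulants. A renewal identity for the resolvent of the chain gives the limit of each cumulant and one bound valid for all of them. This bound yields both the convergence of the logarithmic moment generating function and exponential tightness. No functional limit theorem for the chain is needed. The proof works under weaker hypotheses, and it expresses the limiting logarithmic moment generating function as an explicit series.
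\end{abstract}

\section{Introduction}

A probability law is \emph{infinitely divisible} (ID) when it has a convolution root of every order, and a process is ID when all of its finite dimensional laws are. We refer to \cite{sato} for the distributions and to \cite{rr} for integral representations of the processes.

Particle systems supply natural examples. Scatter particles over a space $E$ according to a Poisson random measure, give the $i$th particle a random weight $W_i$, and let its position $Z_{i,n}$ follow a Markov chain, independently of the other particles. If the intensity is invariant for the chain, then
\[
X_n=\sum_i W_i f(Z_{i,n}),
\]
suitably compensated, is a stationary ID process. When the chain is null-recurrent, every particle contributes again and again, and $(X_n)$ has long memory.

Our subject is the \emph{large deviation principle} (LDP) for the partial sums of $(X_n)$. Laws $\mu_n$ on a metric space obey the LDP with \emph{speed} $b_n\to\infty$ and \emph{good rate function} $I$ if $I\ge0$ has compact level sets and, for Borel sets $A$,
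\[
-\inf_{A^\circ}I\le\liminf_{n\to\infty}\frac1{b_n}\log\mu_n(A)\le\limsup_{n\to\infty}\frac1{b_n}\log\mu_n(A)\le-\inf_{\bar A}I .
\]
\cite{cg} found that recurrence slows down the speed for the occupation times of a Poisson system of simple random walks. \cite{dw} treated Brownian particles, and \cite{benois} recovered the random walk result from an LDP for the density field. \cite{ghosh} allowed ID weights and a general Harris chain with regularly varying return times, and obtained functional large and moderate deviation principles. We know of no other proof of these two theorems.

The proof in \cite{ghosh} splits the chain according to its starting point and its first entrance to an atom. It then establishes a functional limit theorem for additive functionals of the chain. Finally it upgrades weak convergence to convergence of exponential moments by a long uniform integrability argument, which uses small ball estimates for stable laws.

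We avoid these steps. By stationarity, the $p$th cumulant of a weighted partial sum is a sum over the gaps between $p$ times, and Laplace transformation in the gaps turns it into an iterated resolvent of the chain. The renewal identity \eqref{eq:renewal} then gives its limit, together with the bound of Lemma \ref{lem:bound}. That one bound lets us sum the cumulant series in both regimes, and it also gives exponential tightness. The partition of the state space used in \cite{ghosh} is needed only at the end, to write the answer in the parameters of that paper.

The method of moments with resolvents is that of \cite{dk}, and the moments of the limiting process are in \cite{bingham}. \cite{os} proved a functional central limit theorem for heavy tailed processes of the present type, in which the entrance measure $x^{-\alpha}dx$ of Lemma \ref{lem:rate} appears. Cumulant expansions for Poisson systems go back at least to \cite{cg}; for their use in moderate deviations see \cite{de}. Our tightness argument is an exponential form of Kolmogorov's criterion, as in \cite{schied}. We keep from \cite{ghosh} the G\"artner--Ellis framework and the standard identification of the rate function through step functions.

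Section \ref{sec:back} lists the general facts that we quote. The model and the two theorems are in Section \ref{sec:main}, the proofs are in Section \ref{sec:proofs}, and Section \ref{sec:ex} works out an example.

\section{Notations and Background Materials}\label{sec:back}

\subsection{Integration with respect to an ID random measure}
Let $(S,\mathcal S,m)$ be a $\sigma$-finite measure space, and let $\rho$ be a L\'evy measure on $\R$ with
\begin{equation}\label{eq:light}
\int_{|z|>1}e^{\lambda z}\rho(dz)<\infty\qquad\text{for all }\lambda\in\R .
\end{equation}
Write $\llbracket z\rrbracket=z/(|z|\vee1)$ and, for $p\ge2$,
\[
g(\lambda)=\int\big(e^{\lambda z}-1-\lambda\llbracket z\rrbracket\big)\rho(dz),\qquad
\kappa_p=\int z^p\rho(dz),\qquad \bar\kappa_p=\int|z|^p\rho(dz).
\]
Let $M$ be an ID random measure with control measure $m$ and local characteristics $(0,\rho,0)$. By \cite{rr}, every $M$-integrable function $F$ satisfies
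\begin{equation}\label{eq:chf}
E\exp\Big(i\lambda\int F\,dM\Big)=\exp\iint\big(e^{i\lambda zF(s)}-1-i\lambda F(s)\llbracket z\rrbracket\big)\rho(dz)\,m(ds).
\end{equation}
Suppose that $g'(0)=0$, so that $g(\lambda)=\int(e^{\lambda z}-1-\lambda z)\rho(dz)=\sum_{p\ge2}\kappa_p\lambda^p/p!$. The L\'evy--Khintchine formula for exponential moments \citep[Theorem 25.17]{sato} then gives
\begin{equation}\label{eq:cum}
\log E\exp\int F\,dM=\sum_{p\ge2}\frac{\kappa_p}{p!}\int F^p\,dm
\qquad\text{whenever}\qquad \sum_{p\ge2}\frac{\bar\kappa_p}{p!}\int|F|^p\,dm<\infty .
\end{equation}

\subsection{Large deviations}
Random elements $\xi_n$ are \emph{exponentially tight} if for each $L$ there is a compact set $\mathcal K$ with $\limsup_n b_n^{-1}\log P[\xi_n\notin\mathcal K]\le-L$. We use the G\"artner--Ellis theorem in the following form \citep[Corollary 4.6.14]{dz}.

\begin{theorem}\label{thm:GE}
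Let $(\xi_n)$ be exponentially tight in a separable Banach space. Suppose that $\Lambda(\nu)=\lim_n b_n^{-1}\log Ee^{b_n\nu(\xi_n)}$ exists, is finite and is G\^ateaux differentiable on the dual space. Then the LDP holds with speed $b_n$ and good rate function $I(\xi)=\sup_\nu\{\nu(\xi)-\Lambda(\nu)\}$.
\end{theorem}

An LDP with a good rate function passes from $(\xi_n)$ to $(\xi_n')$ if the two sequences are \emph{exponentially equivalent}, that is, if $b_n^{-1}\log P[\|\xi_n-\xi_n'\|>\epsilon]\to-\infty$ for all $\epsilon>0$. It also extends from a closed subspace to the whole space, and it restricts to any measurable subset that carries the laws and contains $\{I<\infty\}$. See Theorem 4.2.13 and Lemma 4.1.5 in \cite{dz}.

\subsection{Miscellany}
We write $RV_\tau$ for the functions that vary regularly at infinity with index $\tau$, and $\psi^\leftarrow(x)=\inf\{y\ge1:\psi(y)\ge x\}$. The following facts are in \cite{bgt}, Sections 1.5, 1.9 and 8.1.
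\begin{enumerate}[(1)]
\item (Potter) If $h\in RV_\tau$ and $\epsilon>0$, then $\frac12r^{\tau-\epsilon}\le h(rx)/h(x)\le2r^{\tau+\epsilon}$ for all $r\ge1$ and all large $x$.
\item (Karamata) If $h\in RV_\tau$ is locally bounded and $\tau>-1$, then $\int_0^xh\sim xh(x)/(1+\tau)$.
\item If $T\ge0$ and $P[T>\cdot\,]\in RV_{-\alpha}$ with $0<\alpha<1$, then $1-Ee^{-T/x}\sim\Gamma(1-\alpha)P[T>x]$.
\item If $\psi\in RV_\beta$ with $\beta>0$, then $\psi^\leftarrow\in RV_{1/\beta}$ and $\psi(\psi^\leftarrow(x))\sim x$.
\item If $w_{[rn]}/w_n\to r^\tau$ for all $r>0$, then $x\mapsto w_{[x]}$ is in $RV_\tau$.
\end{enumerate}
The symbols $\mathcal{BV}$ and $\mathcal{AC}$ stand for the functions on $[0,1]$ that are of bounded variation and absolutely continuous, respectively. The symbol $\mathcal C_0$ stands for the continuous functions on $[0,1]$ that vanish at $0$. All three spaces carry the supremum norm. Elements of $L_\infty[0,1]$ are extended by zero outside $[0,1]$.

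\section{Long Range Dependent ID Processes}\label{sec:main}

\subsection{The Set up}
The setting and the labels of the conditions are those of \cite{ghosh}.

\subsubsection{The space $S$}
Let $(Z_n)$ be an irreducible Harris null-recurrent chain on $(E,\mathcal E)$ with kernel $P$ and $\sigma$-finite invariant measure $\pi$. We write $\pi(h)=\int h\,d\pi$. On $S=E^{\Z}$ let $m$ be the shift invariant measure under which the coordinates $s_k$ have marginal $\pi$ and transition kernel $P$.
\begin{enumerate}[S1.]
\item The chain has an atom $a$. That is, $\pi(a)>0$ and $P(x,\cdot)$ is the same for all $x\in a$.
\item With $T=\inf\{n\ge1:Z_n\in a\}$, the function $\gamma(x)=(\pi(a)P_a[T>x])^{-1}$ is in $RV_\alpha$ for some $0<\alpha<1$.
\item There is a measurable partition $(E_n)_{n\ge0}$ of $E$ with the following properties, where $\pi_n=\pi(\cdot\cap E_n)/\pi(E_n)$.
\begin{enumerate}[(a)]
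\item Each $\pi(E_n)$ is finite.
\item For some monotone $\psi\in RV_\beta$, $\beta>0$, the law of $T/\psi(n)$ under $P_{\pi_n}$ converges weakly to a law $Q$.
\item For some $\zeta>-1$ we have $\pi(E_{[rn]})/\pi(E_n)\to r^\zeta$ for all $r>0$.
\item There are $c,k,\epsilon,\epsilon'>0$ and $N>1$ such that $P_{\pi_n}[T/\psi(n)\le cr^{-\beta+\epsilon'}]\le kr^{-\zeta-1-\epsilon}$ whenever $r\ge1$ and $n\ge Nr$.
\end{enumerate}
\end{enumerate}
Recall the representation of the invariant measure \citep[Theorem 10.0.1]{mt}, and define a norm:
\begin{equation}\label{eq:kac}
\pi(h)=\pi(a)E_a\sum_{k=1}^Th(Z_k),\qquad \|h\|_*:=\sup_{x\in E}E_x\sum_{k=1}^T|h(Z_k)| .
\end{equation}
In particular $\pi(|h|)\le\pi(a)\|h\|_*$.

\subsubsection{The random measure $M$ and the process $(X_n)$}
Let $M$ be as in Section \ref{sec:back}. Thus $\rho$ does not depend on $s$ (M1) and satisfies \eqref{eq:light} (M2). Put
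\[
X_n=\int_Sf(s_n)\,M(ds),\qquad n\in\Z .
\]
We assume that $f\in L_1(\pi)$ with $c_f:=\pi(f)\ne0$ (F1), that the integral exists (F2), and that $EX_1=0$ (F4). Condition F3 of \cite{ghosh}, which controls the path before time $T$, will not be needed.

\subsection{Large and Moderate Deviation Principle}
Given a normalizing sequence $(a_n)$, let
\[
Y_n(t)=\frac1{a_n}\sum_{k=1}^{[nt]}X_k,\qquad t\in[0,1],
\]
and let $\tilde Y_n$ be the polygonal path that agrees with $Y_n$ at the points $k/n$.

\begin{assumption}\label{ass}
For some $1\le\delta<(1-\alpha)^{-1}$, $k_0>0$ and $\lambda>0$,
\[
\int_0^\infty e^{-k_0\bar g(t)^\delta}dt<\infty\qquad\text{and}\qquad
\sup_{x\in E}E_x\exp\Big\{\Big(\lambda\sum_{k=1}^T|f(Z_k)|\Big)^\delta\Big\}<\infty,
\]
where $\bar g(t)=\min\{|s|:g(s)=t\}$.
\end{assumption}

Let $S_\alpha$ be the subordinator with $Ee^{-\lambda S_\alpha(y)}=\exp\{-y\Gamma(1-\alpha)\lambda^\alpha\}$, and let $U(t)=\inf\{y:S_\alpha(y)\ge t\}$ be its inverse. Let $V$ have law $Q$ and be independent of $U$. For a function $G\ge0$ and $\phi\in L_\infty[0,1]$ put
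\begin{equation}\label{eq:Lambda}
\Lambda_G(\phi)=\int_0^\infty r^\zeta E\bigg[1_{\{r^\beta V\le1\}}\,G\Big(c_f\int_0^{1-r^\beta V}\phi(r^\beta V+t)\,U(dt)\Big)\bigg]dr .
\end{equation}
Define
\[
H_G(\xi)=\begin{cases}\displaystyle\sup_{\phi\in L_\infty[0,1]}\Big\{\int_0^1\phi(t)\xi'(t)\,dt-\Lambda_G(\phi)\Big\}&\text{if }\xi\in\mathcal{AC},\ \xi(0)=0,\\[1ex] \infty&\text{otherwise,}\end{cases}
\]
and set $d_n=\pi(E_{[\psi^\leftarrow(n)]})\,\psi^\leftarrow(n)$.

\begin{theorem}[Moderate Deviation Principle]\label{thm:mdp}
In the above setting let Assumption \ref{ass} hold. Let $c_n\to\infty$ with $b_n:=d_n/c_n^2\to\infty$, and take $a_n=\gamma(n)d_n/c_n$. Then the laws of $Y_n$ obey the LDP in $\mathcal{BV}$ with speed $b_n$ and good rate function $H_G$, where $G(x)=\kappa_2x^2/2$.
\end{theorem}

\begin{theorem}[Large Deviation Principle]\label{thm:ldp}
In the above setting let Assumption \ref{ass} hold, and take $a_n=\gamma(n)d_n$. Then the laws of $Y_n$ obey the LDP in $\mathcal{BV}$ with speed $b_n=d_n$ and good rate function $H_G$, where $G=g$.
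\end{theorem}

\begin{remark}
These are Theorems 4.3 and 4.4 of \cite{ghosh}, with three corrections to the printed formulas.
\begin{enumerate}[(i)]
\item The printed rate functions have $\phi(t)$ where \eqref{eq:Lambda} has $\phi(r^\beta V+t)$. The shift is present in the finite dimensional limits computed there (Lemma 5.2). It cannot be omitted: without it $1_{[0,1/2]}$ and $1_{[1/2,1]}$ would receive different values, contrary to stationarity.
\item The constant $\sigma^2$ of the moderate deviation principle is introduced there as $\operatorname{Var}X_1=\kappa_2\pi(f^2)$, but it is used through $g(x)\sim\sigma^2x^2/2$. It has to be $\kappa_2$.
\item The function $\gamma(n)$ is described there both as in S2 and as $\pi(a)^{-1}\sum_{k\le n}P^k(a,a)$. The latter is asymptotic to $\gamma(n)/\chi$, with $\chi=\Gamma(1-\alpha)\Gamma(1+\alpha)$. Using $\gamma/\chi$ in $a_n$ multiplies $Y_n$ by $\chi$ and so replaces $U$ by $\chi U$. This is the inverse of the subordinator with exponent $\lambda^\alpha/\Gamma(1+\alpha)$ printed there. The two normalizations therefore give equivalent statements.
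\end{enumerate}
Our hypotheses are weaker than the original ones. Condition F3 is absent, and Theorem \ref{thm:ldp} needs Assumption \ref{ass} for one $\lambda$ instead of all $\lambda$. Also, the union bound in the original proof of exponential tightness requires $\log n=O(b_n)$, whereas the proof below covers every $b_n\to\infty$.
\end{remark}

\begin{remark}\label{rem:general}
Assumption \ref{ass} enters only through the following consequence, in which $\theta=1-1/\delta\in[0,\alpha)$ and $B$ is a constant:
\begin{equation}\label{eq:hyp}
\bar\kappa_p\le B^p(p!)^\theta\quad(p\ge2),\qquad\qquad \big\||f|^j\big\|_*\le B^j(j!)^{1-\theta}\quad(j\ge1).
\end{equation}
Condition S3 enters only through Lemma \ref{lem:rate}. Hence both theorems remain true without S3 if \eqref{eq:hyp} holds for some $\theta\in[0,\alpha)$. One then takes $d_n=n/\gamma(n)$ and defines $\Lambda_G$ by the series \eqref{eq:series} below with $K=1$.
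\end{remark}

\section{Proof of Theorems \ref{thm:mdp} and \ref{thm:ldp}}\label{sec:proofs}

We treat the two theorems at once, with $c_n=1$ in Theorem \ref{thm:ldp} and, as we may, $c_n\ge1$ in Theorem \ref{thm:mdp}. In both cases
\[
G(x)=\sum_{p\ge2}\frac{\tilde\kappa_p}{p!}x^p,\qquad\text{where }\tilde\kappa_p=\lim_nc_n^{2-p}\kappa_p .
\]
Fix $\eta\in(\theta,\alpha)$. The letter $C$ denotes constants, independent of $n$ and $p$, that may change from one occurrence to the next. The function $\gamma$ is nondecreasing and at least $1/\pi(a)$, so Potter's bound gives
\begin{equation}\label{eq:potter}
\gamma(x)\le C(x/y)^\eta\gamma(y),\qquad 1\le x\le y .
\end{equation}
Let $u(t)=t^{\alpha-1}/(\Gamma(\alpha)\Gamma(1-\alpha))$. Its Laplace transform is $\hat u(\lambda)=1/(\Gamma(1-\alpha)\lambda^\alpha)$. For $\phi\in L_\infty[0,1]$ define
\[
J_p(\phi)=\int_{0<t_1<\dots<t_p<1}\ \prod_{i=1}^p\phi(t_i)\prod_{i=2}^pu(t_i-t_{i-1})\,dt_1\cdots dt_p .
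\]
Its discrete counterpart is
\[
J_{n,p}(\phi)=\frac{\gamma(n)}{n\,p!}\int_SF_n^p\,dm,\qquad\text{where}\quad
F_n(s)=\frac1{\gamma(n)}\sum_{k=1}^n\phi_{n,k}f(s_k),\quad \phi_{n,k}=n\int_{(k-1)/n}^{k/n}\phi .
\]
We give the main argument first and then prove the lemmas it refers to.

\begin{proof}[Proof of Theorems \ref{thm:mdp} and \ref{thm:ldp}]
By Lemma \ref{lem:hyp} we have $g'(0)=0$ and \eqref{eq:hyp}. Let $\phi\in L_\infty[0,1]$. Since $b_n/a_n=1/(c_n\gamma(n))$, we have $b_n\int_0^1\phi\,\tilde Y_n'\,dt=c_n^{-1}\int F_n\,dM$. Lemma \ref{lem:bound} gives
\begin{equation}\label{eq:dom}
\bar\kappa_p\,\frac{\gamma(n)}{n\,p!}\int|F_n|^p\,dm\le\big(C\|\phi\|_\infty(n\wedge p)^{\theta-\eta}\big)^p .
\end{equation}
The right side is at most $2^{-p}$ once $n$ and $p$ are both large. So for large $n$ formula \eqref{eq:cum} applies, and
\[
\frac1{b_n}\log E\exp\Big(b_n\int_0^1\phi\,\tilde Y_n'\,dt\Big)=\frac n{\gamma(n)d_n}\sum_{p\ge2}c_n^{2-p}\kappa_pJ_{n,p}(\phi).
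\]
Lemma \ref{lem:limit} shows that $J_{n,p}(\phi)\to c_f^pJ_p(\phi)$. Taking $\phi=1$ in \eqref{eq:dom} and letting $n\to\infty$, we obtain
\begin{equation}\label{eq:entire}
\sum_{p\ge2}\bar\kappa_p|c_f|^pJ_p(1)A^p<\infty\qquad\text{for every }A>0 .
\end{equation}
By Lemma \ref{lem:rate}, $n/(\gamma(n)d_n)\to K\in(0,\infty)$ and
\begin{equation}\label{eq:series}
\Lambda_G(\phi)=K\sum_{p\ge2}\tilde\kappa_pc_f^pJ_p(\phi).
\end{equation}
Dominated convergence, justified by \eqref{eq:dom}, now gives
\begin{equation}\label{eq:conv}
\lim_{n\to\infty}\frac1{b_n}\log E\exp\Big(b_n\int_0^1\phi\,\tilde Y_n'\,dt\Big)=\Lambda_G(\phi).
\end{equation}
By \eqref{eq:entire} and \eqref{eq:series}, $\Lambda_G$ is an entire function along every line in $L_\infty[0,1]$, and it is continuous under bounded a.e.\ convergence.

A continuous linear functional on $\mathcal C_0$ is given by a finite signed measure $\nu$. For absolutely continuous $\xi\in\mathcal C_0$ we have $\int\xi\,d\nu=\int\phi_\nu\xi'\,dt$, where $\phi_\nu(t)=\nu([t,1])$. By \eqref{eq:conv}, Lemma \ref{lem:tight} and Theorem \ref{thm:GE}, the paths $\tilde Y_n$ obey the LDP in $\mathcal C_0$ with good rate function
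\[
I(\xi)=\sup_\nu\Big\{\int\xi\,d\nu-\Lambda_G(\phi_\nu)\Big\}.
\]

We check that $I=H_G$. Every step function is a.e.\ equal to some $\phi_\nu$, and every $\phi\in L_\infty[0,1]$ is a bounded a.e.\ limit of step functions. This settles the case $\xi\in\mathcal{AC}$. If $\xi\notin\mathcal{AC}$, there are $\epsilon>0$ and step functions $\phi_k$, with values in $\{0,\pm1\}$ and supports of length at most $2^{-k}$, such that $\int\phi_k\,d\xi\ge\epsilon$. Then $\phi_k\to0$ a.e., so $I(\xi)\ge A\epsilon-\lim_k\Lambda_G(A\phi_k)=A\epsilon$ for every $A>0$. Hence $I(\xi)=\infty$.

Finally, $Y_n(t)=\tilde Y_n([nt]/n)$, and compact subsets of $\mathcal C_0$ are equicontinuous. So the exponential tightness of $(\tilde Y_n)$ makes $(Y_n)$ and $(\tilde Y_n)$ exponentially equivalent in the space of bounded functions. The LDP therefore holds for $(Y_n)$ in that space. It restricts to $\mathcal{BV}$, which contains all the paths $Y_n$ and the set $\{H_G<\infty\}$.
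\end{proof}

\begin{lemma}\label{lem:hyp}
Under Assumption \ref{ass} we have $g'(0)=0$, and \eqref{eq:hyp} holds with $\theta=1-1/\delta$.
\end{lemma}

\begin{proof}
Let $W=\sum_{k\le T}|f(Z_k)|$. The inequality $x^j\le j!\,e^x$ at $x=(\lambda W)^\delta$ gives
\[
\sum_{k\le T}|f(Z_k)|^j\le W^j\le\lambda^{-j}(j!)^{1/\delta}e^{(\lambda W)^\delta},
\]
and the second half of \eqref{eq:hyp} follows. In particular $f\in L_2(\pi)$. Differentiating \eqref{eq:chf} gives $EX_1=c_fg'(0)$, so $g'(0)=0$ and $g\ge0$.

By the intermediate value theorem, $\bar g(t)\le|s|$ for $0\le t\le g(s)$. Hence
\[
g(s)e^{-k_0|s|^\delta}\le\int_0^\infty e^{-k_0\bar g(t)^\delta}dt<\infty .
\]
For $s>0$ it follows that $s^p\bar\kappa_p/p!\le g(s)+g(-s)\le Ce^{k_0s^\delta}$. Take $s=p^{1/\delta}$ and use $p^p\ge p!$ to get the first half of \eqref{eq:hyp}.
\end{proof}

For $x\ge1$ define the resolvent $R_xh=\sum_{k\ge1}e^{-k/x}P^kh$.

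\begin{lemma}\label{lem:res}
\begin{enumerate}[(a)]
\item $\sup_E|R_xh|\le C\gamma(x)\|h\|_*$ for all $x\ge1$.
\item If $|h_n|\le C|f|$ and $h_n\to h$ pointwise, then for each $\lambda>0$ the functions $\gamma(n)^{-1}R_{n/\lambda}h_n$ converge boundedly and pointwise to the constant $\hat u(\lambda)\pi(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A_xh(y)=E_y\sum_{k=1}^Te^{-k/x}h(Z_k)$, so that $|A_xh|\le\|h\|_*$. Cutting the path at its visits to $a$ gives
\begin{equation}\label{eq:renewal}
R_xh(y)=A_xh(y)+E_y\big[e^{-T/x}\big]\,\frac{A_xh(a)}{1-E_ae^{-T/x}} .
\end{equation}
Part (a) follows because $1-E_ae^{-T/x}\ge(1-e^{-1})P_a[T>x]$.

For (b) take $x=n/\lambda$. The first term of \eqref{eq:renewal} is bounded, while $\gamma(n)\to\infty$. In the second term, $E_ye^{-T/x}\to1$, and $A_xh_n(a)\to\pi(h)/\pi(a)$ by \eqref{eq:kac} and dominated convergence. Finally $(1-E_ae^{-T/x})^{-1}\sim\pi(a)\gamma(n)\hat u(\lambda)$ by S2 and fact (3) of Section \ref{sec:back}.
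\end{proof}

\begin{lemma}\label{lem:bound}
For all $n\ge1$ and $p\ge2$,
\[
\frac{\bar\kappa_p}{p!}\int_S\Big(\sum_{k=1}^n|f(s_k)|\Big)^pdm\le\frac n{\gamma(n)}\Big(C\gamma(n)\,(n\wedge p)^{\theta-\eta}\Big)^p .
\]
\end{lemma}

\begin{proof}
Let $N=n\wedge p$. The multinomial theorem reads
\begin{equation}\label{eq:multi}
\frac1{p!}\Big(\sum_{k=1}^ny_k\Big)^p=\sum_{\mathbf j}\ \sum_{1\le k_1<\dots<k_q\le n}\ \prod_{i=1}^q\frac{y_{k_i}^{j_i}}{j_i!}.
\end{equation}
Here $\mathbf j=(j_1,\dots,j_q)$ runs over the compositions of $p$ into $q\le N$ positive parts, of which there are fewer than $2^p$.

Fix $\mathbf j$, and put $h_i=|f|^{j_i}$ and $l_i=k_i-k_{i-1}$. By the definition of $m$,
\begin{equation}\label{eq:markov}
\int\prod_{i=1}^qh_i(s_{k_i})\,dm=\pi\big(h_1P^{l_2}(h_2\cdots P^{l_q}h_q)\big).
\end{equation}
Let $\Sigma_{\mathbf j}$ be the sum of \eqref{eq:markov} over $1\le k_1<\dots<k_q\le n$. There are at most $n$ values of $k_1$, and $l_2+\dots+l_q\le n$ implies $1\le e^N\prod_ie^{-Nl_i/n}$. Lemma \ref{lem:res}(a), applied $q-1$ times, together with \eqref{eq:kac} and \eqref{eq:hyp}, gives
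\begin{equation}\label{eq:term}
\Sigma_{\mathbf j}\le ne^N\pi\big(h_1R_{n/N}(h_2\cdots R_{n/N}h_q)\big)\le C^pn\,\gamma(n/N)^{q-1}\prod_{i=1}^q(j_i!)^{1-\theta}.
\end{equation}
Now use $\bar\kappa_p\le B^p(p!)^\theta$, the bound $p!/\prod_ij_i!\le q^p\le N^p$, and $\gamma\ge1/\pi(a)$. We obtain
\[
\frac{\bar\kappa_p\Sigma_{\mathbf j}}{\prod_ij_i!}\le C^pn\,\gamma(n/N)^{p-1}N^{\theta p}\le C^pn\,\gamma(n)^{p-1}N^{(\theta-\eta)p}N^\eta,
\]
where the last step is \eqref{eq:potter}. Since $N^\eta\le2^p$, summing over $\mathbf j$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:limit}
For $p\ge2$ and $\phi\in L_\infty[0,1]$ we have $J_{n,p}(\phi)\to c_f^pJ_p(\phi)$.
\end{lemma}

\begin{proof}
Expand $F_n^p$ by \eqref{eq:multi}. By \eqref{eq:term}, a composition with $q<p$ parts contributes $O(\gamma(n)^{q-p})=o(1)$ to $J_{n,p}(\phi)$. Only $\mathbf j=(1,\dots,1)$ remains.

For $y=(y_2,\dots,y_p)\in[0,\infty)^{p-1}$ let $|y|=y_2+\dots+y_p$ and
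\[
\Phi(y)=\int\phi(t)\,\phi(t+y_2)\,\phi(t+y_2+y_3)\cdots\phi(t+|y|)\,dt .
\]
Define $\Phi_n$ in the same way from the step function $\phi_n$ that equals $\phi_{n,k}$ on $((k-1)/n,k/n]$. All these functions vanish for $|y|\ge1$. The function $\Phi$ is continuous because translation is continuous in $L_1$, and $\Phi_n\to\Phi$ uniformly because $\phi_n\to\phi$ boundedly and in $L_1$.

Summing first over $k_1$ and using \eqref{eq:markov} with $h_i=f$, we find that the remaining term is exactly $\int\Phi_n\,d\nu_n$, where
\[
\nu_n=\gamma(n)^{1-p}\sum_{l_2,\dots,l_p\ge1}\pi\big(fP^{l_2}(f\cdots P^{l_p}f)\big)\,\delta_{(l_2,\dots,l_p)/n}.
\]
By Lemma \ref{lem:res}(a), the signed measures $e^{-|y|}\nu_n(dy)$ have bounded total variation. For $\lambda_2,\dots,\lambda_p>0$, Lemma \ref{lem:res}(b), applied from the inside out, gives
\[
\int e^{-\sum\lambda_iy_i}\nu_n(dy)=\gamma(n)^{1-p}\,\pi\big(fR_{n/\lambda_2}(f\cdots R_{n/\lambda_p}f)\big)\longrightarrow c_f^p\prod_{i=2}^p\hat u(\lambda_i).
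\]
The limit is the Laplace transform of $c_f^p\prod_iu(y_i)\,dy$. By the Stone--Weierstrass theorem, $e^{|y|}\Phi(y)$ is a uniform limit of linear combinations of these exponentials. Therefore
\[
\int\Phi_n\,d\nu_n\longrightarrow c_f^p\int\Phi(y)\prod_{i=2}^pu(y_i)\,dy=c_f^pJ_p(\phi).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tight}
The sequence $(\tilde Y_n)$ is exponentially tight in $\mathcal C_0$.
\end{lemma}

\begin{proof}
Let $0\le t<t+h\le1$. The increment $\Delta=\tilde Y_n(t+h)-\tilde Y_n(t)$ is $a_n^{-1}$ times a weighted sum of $l\le n$ consecutive variables $X_k$. The weights lie in $[0,w]$ with $w=1\wedge nh$. Since $l\le nh+2$, we have $wl\le3nh$.

For $\tau>0$, the coefficients of the $X_k$ in $\tau b_nh^{-\eta}\Delta$ are at most $v=\tau h^{-\eta}w/(c_n\gamma(n))$. By \eqref{eq:potter} and $w\le w^\eta$,
\[
v\gamma(l)\le\frac{C\tau}{c_n}\Big(\frac{wl}{nh}\Big)^\eta\le\frac{C\tau}{c_n},\qquad\text{and also}\qquad vl\le\frac{3\tau n}{c_n\gamma(n)} .
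\]
Fix $\tau$ small enough that the geometric series below has ratio at most $1/2$. Stationarity, \eqref{eq:cum} and Lemma \ref{lem:bound} with $l$ in place of $n$ give
\[
\log Ee^{\pm\tau b_nh^{-\eta}\Delta}\le\frac l{\gamma(l)}\sum_{p\ge2}\big(Cv\gamma(l)\big)^p\le C\,vl\cdot v\gamma(l)\le\frac{Cn}{c_n^2\gamma(n)}\le Cb_n ,
\]
uniformly in $t$ and $h$. The last step uses $n/(\gamma(n)d_n)\to K$.

Let $\mathcal K_L$ be the set of $\xi\in\mathcal C_0$ whose increment over each dyadic interval of length $2^{-j}$, $j\ge0$, is at most $L(j+1)2^{-j\eta}$ in absolute value. These bounds are summable in $j$, so the closed set $\mathcal K_L$ is compact by the Arzel\`a--Ascoli theorem. By Markov's inequality, for large $n$,
\[
P[\tilde Y_n\notin\mathcal K_L]\le\sum_{j\ge0}2^j\cdot2e^{Cb_n-\tau L(j+1)b_n}\le4e^{(C-\tau L)b_n}.
\]
As $L$ is arbitrary, the lemma follows.
\end{proof}

It remains to translate between the series and the parameters of S3.

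\begin{lemma}\label{lem:rate}
The ratio $n/(\gamma(n)d_n)$ converges to some $K\in(0,\infty)$, and \eqref{eq:series} holds.
\end{lemma}

\begin{proof}
Let $\mu$ be the image of $r^\zeta dr\,Q(dv)$ under $(r,v)\mapsto r^\beta v$. Then $\mu([0,1])>0$, and scaling gives $\mu([0,x])=x^{(\zeta+1)/\beta}\mu([0,1])$.

We compute $D_n=\int P_x[T\le n]\,\pi(dx)$ in two ways. Splitting according to the last visit to $a$ up to time $n$ gives
\[
D_n=\sum_{k=1}^n\pi(a)P_a[T>n-k]=\sum_{j=0}^{n-1}\frac1{\gamma(j)}\sim\frac n{(1-\alpha)\gamma(n)} .
\]
Splitting according to the starting point gives, with $\ell=\psi^\leftarrow(n)$,
\[
\frac{D_n}{d_n}=\int_0^\infty\frac{\pi(E_{[r\ell]})}{\pi(E_{[\ell]})}\,P_{\pi_{[r\ell]}}[T\le n]\,dr .
\]
Since $\psi([r\ell])/n\to r^\beta$, the probability in the integrand tends to $P[r^\beta V\le1]$ for a.e.\ $r$, by S3(b). The ratio tends to $r^\zeta$ in $L_1(0,r_0)$ for each $r_0$, by S3(c), Karamata's theorem and Scheff\'e's lemma. If $r_0$ and $n$ are large, then for $r\ge r_0$ Potter's bound shows that the ratio is at most $2r^{\zeta+\epsilon/2}$ and that $n/\psi([r\ell])\le cr^{-\beta+\epsilon'}$. So S3(d) bounds the integrand there by $2kr^{-1-\epsilon/2}$. Hence $D_n/d_n\to\mu([0,1])<\infty$.

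This proves the first claim, with $K=(1-\alpha)\mu([0,1])$. Comparing indices of regular variation gives $(\zeta+1)/\beta=1-\alpha$, and so $\mu(dx)=Kx^{-\alpha}dx$. As $U(dt)$ is the occupation measure of $S_\alpha$, formula \eqref{eq:Lambda} becomes
\[
\Lambda_G(\phi)=K\int_0^1x^{-\alpha}\,E\,G\Big(c_f\int_0^\infty\phi(x+S_\alpha(y))\,dy\Big)dx .
\]
The measure $\int_0^\infty P[S_\alpha(y)\in dt]\,dy$ has Laplace transform $\hat u$, so it equals $u(t)\,dt$. Independence of the increments of $S_\alpha$ gives, with $t_0=x$,
\[
\frac1{p!}E\Big(\int_0^\infty\phi(x+S_\alpha(y))\,dy\Big)^p=\int_{x<t_1<\dots<t_p<1}\ \prod_{i=1}^p\phi(t_i)\,u(t_i-t_{i-1})\,dt_1\cdots dt_p .
\]
Integrating this against $x^{-\alpha}dx$ yields $J_p(\phi)$, because $\int_0^{t_1}x^{-\alpha}u(t_1-x)\,dx=1$. Expanding $G$ in its power series now gives \eqref{eq:series}. Termwise integration is permitted by \eqref{eq:entire}, which used only Lemmas \ref{lem:bound} and \ref{lem:limit}.
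\end{proof}

\section{An Example of a Long Range Dependent ID Process}\label{sec:ex}

\begin{example}[Simple symmetric random walk on $\Z$]
Take $\pi$ to be counting measure and $a=\{0\}$. Then $\alpha=1/2$ and $\gamma(n)\sim\Gamma(1/2)\sqrt{n/2}$. From any starting point, the expected number of visits to $y$ at times $1,\dots,T$ is at most $1\vee2|y|$. Hence the second half of \eqref{eq:hyp} holds whenever
\[
\sum_{y\in\Z}(1+|y|)\,|f(y)|<\infty .
\]
Suppose also that $c_f\ne0$, that $g'(0)=0$, and that $\bar\kappa_p\le B^p(p!)^\theta$ for some $\theta\in[0,1/2)$. By Remark \ref{rem:general}, both principles hold with $d_n=n/\gamma(n)$. In Example 6.1 of \cite{ghosh}, the large deviation principle was obtained only for multiples of $1_{\{0\}}$.

The Dirichlet integral gives $J_p(1)=\Gamma(1-\alpha)^{1-p}/\Gamma(2+(p-1)\alpha)$. By \eqref{eq:conv} and the G\"artner--Ellis theorem, the sample mean $(X_1+\dots+X_n)/n$ therefore obeys the LDP with speed $n/\gamma(n)$. Its rate function is the Legendre transform of
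\[
\lambda\longmapsto\sum_{p\ge2}\frac{\kappa_p\,(c_f\lambda)^p}{\Gamma(1/2)^{p-1}\,\Gamma\big((p+3)/2\big)} .
\]
\end{example}

\end{document}
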